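\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Sauvageot pair of a groupoid cocycle]{The Sauvageot pair of a
groupoid cocycle: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, which uses no representation theory of groupoids, of
Renault's description of the Sauvageot derivation attached to a conditionally
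negative type function on a locally compact groupoid.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

\noindent Generators of completely positive semi-groups are closely tied to
derivations, as J.-L. Sauvageot showed in \cite{sau}. A continuous conditionally
negative type function $\psi$ on a groupoid $G$ gives such a semi-group on
$C^*(G)$, namely multiplication by $e^{-t\psi}$. It is also, as J.-L. Tu observed
in \cite{tu}, the squared norm of a cocycle $c$ with values in a $G$-Hilbert
bundle $E$. The main theorem of J. Renault's article \cite[Theorem 4.6]{ren:der}
identifies Sauvageot's bimodule with the correspondence $C^*(G,r^*E)$, a
construction due to P.-Y. Le Gall \cite{leg}, and his derivation with
multiplication by $ic$. Most of the work lies in the preparation. The pair
$(E,c)$ is obtained from a theory of affine Hilbert bundles. The left action on
$C^*(G,r^*E)$ is bounded by inducing representations, which rests on the
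disintegration theorem \cite{ren:rep}. Complete positivity is quoted from
A. Ramsay and M. Walter \cite{rw}, and the conclusion is drawn from Sauvageot's
theorem. We know of no other proof. One could now bound the left action with the
automatic boundedness theorem of A. Buss, R. Holkar and R. Meyer \cite{bhm}, but
that result comes from a disintegration theorem for Hilbert modules.

The proof given here uses none of these results. Its main point is that every
compactly supported section $\xi$ satisfies an obvious estimate
$\|f\cdot\xi\|\le C_\xi\|f\|_I$, and that repeated squaring of $f$ improves the
constant $C_\xi$ to $\|\xi\|$. This device is classical for positive functionals
(see \cite[Theorem 4.1.14]{bcr} and \cite[\S 22]{thi}). It replaces
disintegration in Section 3, and the resulting proposition serves twice in
Section 4: it provides both the bimodule and the complete positivity. The two
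bundles needed for this come from a single lemma in Section 2, with no affine
bundles. Finally, a change of variables shows that the derivation generates the
bimodule. Second countability, which is assumed in \cite{ren:der}, is never used.
The functoriality and closability results of \cite{ren:der} are separate from
this theorem, and we do not discuss them.

Throughout, $G$ is a locally compact Hausdorff groupoid with unit space $X$,
range and source maps $r,s$, and Haar system $\lambda$; the support of
$\lambda^x$ is $G^x=r^{-1}(x)$. The convolution algebra $\cA=C_c(G)$ is a normed
$*$-algebra for
\[
\|f\|_I=\sup_{x\in X}\max\Big(\int|f|\,d\lambda^x,\int|f^*|\,d\lambda^x\Big).
\]
By definition \cite[Chapter II]{ren:book}, $A=C^*(G)$ is its completion for the
largest C*-seminorm $\|\cdot\|$ dominated by $\|\cdot\|_I$. To
\emph{approximate} a compactly supported function or section will mean to do so
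uniformly, with supports in a fixed compact set. On $G$, this implies convergence
for $\|\cdot\|_I$. By the Stone--Weierstrass theorem, if $Z$ is closed in a
product $Y\times Y'$ of locally compact Hausdorff spaces, every element of
$C_c(Z)$ can be approximated by sums of functions $a(y)b(y')$ with $a\in C_c(Y)$
and $b\in C_c(Y')$.

Hilbert bundles, real or complex, are those of \cite{fd}. Inner products are
linear in the second variable. A \emph{fundamental family} for Hilbert spaces
$(E_x)_{x\in X}$ is a vector space $\Gamma$ of sections whose norms are
continuous on $X$ and whose values are dense in each $E_x$. We use four standard
facts, in which $q:Y\to X$ is a continuous map. In the last two, $Y$ is locally
compact Hausdorff.

\begin{itemize}
\item[(B1)] There is exactly one Hilbert bundle topology on $E=\coprod E_x$
making the sections of a given fundamental family continuous
\cite[II.13.18]{fd}. The continuous sections of any Hilbert bundle over $X$ form
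a fundamental family \cite[Appendix C]{fd}.

\item[(B2)] A map $u:Y\to E$ over $q$ is continuous if, for every $y\in Y$ and
$\epsilon>0$, some continuous map $w:Y\to E$ over $q$ satisfies
$\|u-w\|<\epsilon$ near $y$ \cite[II.13.12]{fd}.

\item[(B3)] If $\Gamma$ is a fundamental family of continuous sections, every
$\xi\in C_c(Y,q^*E)$ can be approximated by finite sums
$\sum g_j\,(\sigma_j\circ q)$ with $g_j\in C_c(Y)$ and $\sigma_j\in\Gamma$.
Indeed, cover the support of $\xi$ by finitely many open sets, inside a fixed
compact set, on which $\|\xi-\sigma_j\circ q\|<\epsilon$, and take a subordinate
partition of unity $(g_j)$.

\item[(B4)] Let $\Phi(y,\eta)\in E_{q(y)}$ be continuous on
$\{(y,\eta)\in Y\times G:q(y)=r(\eta)\}$, with compact support over each compact
subset of $Y$. Then $y\mapsto\int\Phi(y,\eta)\,d\lambda^{q(y)}(\eta)$ is
continuous. Indeed, after a cut-off in $y$, (B3) and Stone--Weierstrass
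approximate $\Phi$ by sums of terms $a(y)b(\eta)\sigma(q(y))$. Their integrals
are continuous because $\lambda$ is, and (B2) applies.
\end{itemize}

A \emph{$G$-Hilbert bundle} is a Hilbert bundle over $X$ with a jointly
continuous action of $G$ by unitaries $L(\gamma):E_{s(\gamma)}\to E_{r(\gamma)}$.

\section{Conditionally negative type functions}

\subsection{Bundles defined by kernels}
The following lemma settles the continuity questions in both GNS constructions
below. The sections $\sigma_f$ are the usual ones for positive type functions;
compare \cite{pat} and \cite[Proposition 2.4]{ren:der}.

\begin{lemma}\label{bundle}
Let $(E_x)_{x\in X}$ be Hilbert spaces and let $v(\gamma)\in E_{r(\gamma)}$ be
given for $\gamma\in G$. Suppose that $v(G^x)$ is total in $E_x$ for every $x$,
and that $k(\alpha,\beta)=(v(\alpha)|v(\beta))$ is continuous on
$\{(\alpha,\beta):r(\alpha)=r(\beta)\}$.
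\begin{enumerate}
\item There is a unique Hilbert bundle topology on $E$ making $v$ continuous. It
has the fundamental family of continuous sections
\[
\sigma_f(x)=\int f(\eta)v(\eta)\,d\lambda^x(\eta),\qquad f\in C_c(G),
\]
where $f$ is real valued if the spaces are real.
\item An action $L$ of $G$ on $E$ by unitaries is continuous if
$(\gamma,\eta)\mapsto L(\gamma)v(\eta)$ is continuous on the set $G^{(2)}$ of
composable pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $k$ is continuous, $v$ is norm continuous on each $G^x$, so $\sigma_f$
is defined. A vector orthogonal to all the $\sigma_f(x)$ is orthogonal to
$v(G^x)$, because $\lambda^x$ has full support, and is therefore zero. By the
scalar case of (B4),
\[
m_f(\gamma):=(v(\gamma)|\sigma_f(r(\gamma)))
=\int k(\gamma,\eta)f(\eta)\,d\lambda^{r(\gamma)}(\eta)
\]
is continuous. Hence so is $\|\sigma_f(x)\|^2=\int\overline f\,m_f\,d\lambda^x$,
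and (B1) gives a topology. The function
\[
\|v(\gamma)-\sigma_f(r(\gamma))\|^2
=k(\gamma,\gamma)-2\,\mathrm{Re}\,m_f(\gamma)+\|\sigma_f(r(\gamma))\|^2
\]
is continuous, and a suitable $f$ makes it as small as we like at a given point.
So $v$ is continuous by (B2). Any Hilbert bundle topology making $v$ continuous
makes the $\sigma_f$ continuous by (B4), which gives uniqueness.

(ii) By left invariance and (B4),
\[
w_f(\gamma):=L(\gamma)\sigma_f(s(\gamma))
=\int f(\gamma^{-1}\eta)L(\gamma)v(\gamma^{-1}\eta)\,d\lambda^{r(\gamma)}(\eta)
\]
is continuous. For $z\in E_{s(\gamma)}$ we have
$\|L(\gamma)z-w_f(\gamma)\|=\|z-\sigma_f(s(\gamma))\|$. This is continuous in
$(\gamma,z)$ and can be made small at a given point, so (B2) applies again.
\end{proof}

\subsection{Two GNS constructions}

\begin{definition}
A real function $\psi$ on $G$ is \emph{conditionally of negative type} (CNT) if
$\psi|_X=0$, $\psi(\gamma^{-1})=\psi(\gamma)$, and
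$\sum_{\alpha,\beta}a(\alpha)a(\beta)\psi(\alpha^{-1}\beta)\le0$ for every
finitely supported real function $a$ of sum zero on a fibre $G^x$. A \emph{GNS
representation} of $\psi$ is a real $G$-Hilbert bundle $E$ with a continuous
section $c$ of $r^*E$ such that $c(G^x)$ is total in $E_x$ for every $x$ and
\[
c(\alpha\beta)=c(\alpha)+L(\alpha)c(\beta),\qquad \|c(\gamma)\|^2=\psi(\gamma).
\]
\end{definition}

For such a cocycle $c$ and $r(\alpha)=r(\beta)$, we have
$c(\beta)-c(\alpha)=L(\alpha)c(\alpha^{-1}\beta)$. Taking squared norms gives
\begin{equation}\label{gram}
(c(\alpha)|c(\beta))=\tfrac12\big[\psi(\alpha)+\psi(\beta)-\psi(\alpha^{-1}\beta)\big].
\end{equation}

\begin{proposition}\label{GNS}
Let $\psi$ be a continuous CNT function on $G$.
\begin{enumerate}
\item It has a GNS representation $(E,c)$, which is unique up to isomorphism.
\item For each $t\ge0$, there are a $G$-Hilbert bundle $H$ and a continuous
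section $e:X\to H$ of unit vectors such that
$e^{-t\psi(\gamma)}=(e(r(\gamma))|L(\gamma)e(s(\gamma)))$.
\end{enumerate}
\end{proposition}

\begin{proof}
A symmetric real function $\varphi$ on $G$ defines a symmetric bilinear form on
the finitely supported real functions on $G^x$, by
$(\delta_\alpha|\delta_\beta)=\varphi(\alpha^{-1}\beta)$. The translations
$L(\gamma)\delta_\eta=\delta_{\gamma\eta}$ preserve these forms.

(i) For $\varphi=-\psi/2$, the form is positive on the functions of sum zero. Let
$E_x$ be the separated completion of this subspace, and let $c(\gamma)$ be the
class of $\delta_\gamma-\delta_{r(\gamma)}$. These vectors are total and satisfy
\eqref{gram}, and $L(\gamma)c(\eta)=c(\gamma\eta)-c(\gamma)$. Lemma \ref{bundle}
with $v=c$ gives existence. In any GNS representation, \eqref{gram} determines
the fibres, the cocycle identity determines the action, and Lemma \ref{bundle}
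determines the topology.

(ii) For $\varphi=e^{-t\psi}$, we use Schoenberg's argument. By \eqref{gram},
\[
\varphi(\alpha^{-1}\beta)=\varphi(\alpha)\varphi(\beta)
\sum_{n\ge0}\frac{(2t)^n}{n!}\,(c(\alpha)|c(\beta))^n .
\]
Entrywise products of positive matrices are positive, so the form is positive on
all finitely supported functions. Let $H_x$ be the separated completion and
$v(\gamma)$ the class of $\delta_\gamma$. Since
$L(\gamma)v(\eta)=v(\gamma\eta)$, Lemma \ref{bundle} applies, and we take
$e=v|_X$.
\end{proof}

From now on all bundles are complex, and $E$ and $H$ are replaced by their
complexifications.

\section{Correspondences}

An \emph{$(A,A)$-correspondence} is a right Hilbert $A$-module with a
$*$-homomorphism from $A$ into its adjointable operators. In this section, $E$ is
an arbitrary $G$-Hilbert bundle.

\subsection{The bimodule of sections}
We abbreviate
\[
\int_{\alpha\beta=\gamma}\Phi(\alpha,\beta)
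=\int\Phi(\alpha,\alpha^{-1}\gamma)\,d\lambda^{r(\gamma)}(\alpha).
\]
Left invariance and Fubini's theorem give two rules. First, an iterated integral
over $\alpha\beta\eta=\gamma$ does not depend on the bracketing. Second,
$\int_{\alpha\beta=\gamma^{-1}}\Phi(\alpha,\beta)
=\int_{\alpha\beta=\gamma}\Phi(\beta^{-1},\alpha^{-1})$.
For $f\in\cA$ and $\xi,\zeta\in C_c(G,r^*E)$, put
\begin{gather*}
(f\cdot\xi)(\gamma)=\int_{\alpha\beta=\gamma}f(\alpha)L(\alpha)\xi(\beta),\qquad
(\xi\cdot f)(\gamma)=\int_{\alpha\beta=\gamma}\xi(\alpha)f(\beta),\\
\ip{\xi}{\zeta}(\gamma)=\int_{\alpha\beta=\gamma}(\xi(\alpha^{-1})|\zeta(\beta)).
\end{gather*}
These have compact support and are continuous by (B4). The two rules show that
$C_c(G,r^*E)$ is an $\cA$-bimodule, that
$\ip{\xi}{\zeta\cdot f}=\ip{\xi}{\zeta}*f$ and
$\ip{\xi}{\zeta}^*=\ip{\zeta}{\xi}$, and that
\begin{equation}\label{adjoint}
\ip{\xi}{f\cdot\zeta}(\gamma)
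=\int_{\alpha\beta\eta=\gamma}f(\beta)\,(\xi(\alpha^{-1})|L(\beta)\zeta(\eta))
=\ip{f^*\cdot\xi}{\zeta}(\gamma).
\end{equation}
Let $|\xi|\in\cA$ be the pointwise norm of $\xi$, and let $\|\xi\|_I$ be the
$I$-norm of $|\xi|$. Since $|f\cdot\xi|\le|f|*|\xi|$ and
$|\ip{\xi}{\zeta}|\le|\xi|^**|\zeta|$ pointwise, we have
\begin{equation}\label{Inorm}
\|f\cdot\xi\|_I\le\|f\|_I\|\xi\|_I,\qquad
\|\ip{\xi}{\zeta}\|\le\|\xi\|_I\|\zeta\|_I .
\end{equation}

\subsection{Its completion}

\begin{proposition}\label{corr}
Let $E$ be a $G$-Hilbert bundle, $\xi\in C_c(G,r^*E)$ and $f\in\cA$. Then
\begin{enumerate}
\item $\ip{\xi}{\xi}\ge0$ in $A$;
\item $\|f\cdot\xi\|\le\|f\|\,\|\xi\|$, where $\|\xi\|=\|\ip{\xi}{\xi}\|^{1/2}$.
\end{enumerate}
Thus the completion $C^*(G,r^*E)$ of $C_c(G,r^*E)$ is an $(A,A)$-correspondence.
\end{proposition}

\begin{proof}
(i) By (B3) and \eqref{Inorm}, we may assume that
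$\xi=\sum_jg_j\,(\sigma_j\circ r)$; these are Le Gall's elementary tensors. The
positive matrix $[(\sigma_i(x)|\sigma_j(x))]$ depends continuously on $x$, and so
does its square root $[b_{ij}(x)]$. Put $h_i=\sum_j(b_{ij}\circ r)\,g_j\in\cA$.
Then $(\xi(\alpha)|\xi(\beta))=\sum_i\overline{h_i(\alpha)}h_i(\beta)$ whenever
$r(\alpha)=r(\beta)$, so $\ip{\xi}{\xi}=\sum_ih_i^**h_i\ge0$.

Consequently the Cauchy--Schwarz inequality
$\|\ip{\xi}{\zeta}\|\le\|\xi\|\|\zeta\|$ holds, and the completion is a Hilbert
$A$-module \cite[Chapter 1]{lan}.

(ii) Suppose that $\|\xi\|\le1$. By \eqref{adjoint}, every $g\in\cA$ satisfies
\[
\|g\cdot\xi\|^2=\|\ip{\xi}{(g^**g)\cdot\xi}\|\le\|(g^**g)\cdot\xi\|.
\]
Apply this successively to $f_0=f$ and $f_{n+1}=f_n^**f_n$, and then use
\eqref{Inorm}:
\[
\|f\cdot\xi\|^{2^n}\le\|f_n\cdot\xi\|\le\|f_n\cdot\xi\|_I
\le\|f\|_I^{2^n}\|\xi\|_I .
\]
Taking $2^n$-th roots and letting $n\to\infty$ gives $\|f\cdot\xi\|\le\|f\|_I$.
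Hence $f$ acts on the completion by a bounded operator $\pi(f)$, with adjoint
$\pi(f^*)$. Now $f\mapsto\|\pi(f)\|$ is a C*-seminorm dominated by
$\|\cdot\|_I$, so $\|\pi(f)\|\le\|f\|$ by the definition of $A$.
\end{proof}

\section{Derivations}

We fix a continuous CNT function $\psi$ on $G$ and its complexified GNS
representation $(E,c)$.

\subsection{The derivation and its range}

\begin{proposition}\label{range}
The map $\partial:\cA\to C^*(G,r^*E)$ given by
$\partial f(\gamma)=if(\gamma)c(\gamma)$ is a derivation, and the elements
$\partial f\cdot g$ with $f,g\in\cA$ span a dense subspace of $C^*(G,r^*E)$.
\end{proposition}

\begin{proof}
Multiply $c(\gamma)=c(\alpha)+L(\alpha)c(\beta)$ by $if(\alpha)g(\beta)$ and
integrate over $\alpha\beta=\gamma$. The result is
$\partial(f*g)=\partial f\cdot g+f\cdot\partial g$.

For $\Phi\in C_c(G^{(2)})$, define $S\Phi\in C_c(G,r^*E)$ by
\[
S\Phi(\gamma)=i\int_{\alpha\beta=\gamma}\Phi(\alpha,\beta)c(\alpha).
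\]
If $\Phi_n$ approximates $\Phi$, then $S\Phi_n$ approximates $S\Phi$, and so
converges to it in $C^*(G,r^*E)$ by \eqref{Inorm}. For
$\Phi(\alpha,\beta)=f(\alpha)g(\beta)$ we have $S\Phi=\partial f\cdot g$. By
Stone--Weierstrass, the closed span of these elements therefore contains every
$S\Phi$. Now take $\Phi(\alpha,\beta)=f(\alpha)g(\alpha\beta)$, which also has
compact support. Then $S\Phi=ig\,(\sigma_f\circ r)$, where $\sigma_f$ is the
section of Lemma \ref{bundle} for $v=c$. By (B3), these span a dense subspace.
\end{proof}

\subsection{The semi-group}
We realize multiplication by $e^{-t\psi}$ as a coefficient of a correspondence,
in the manner of Stinespring. For \'etale groupoids, multipliers are studied from
this point of view in \cite{bkms}.

\begin{proposition}\label{semigroup}
The maps $T_tf=e^{-t\psi}f$, $t\ge0$, extend from $\cA$ to a strongly continuous
semi-group of completely positive contractions of $A$. Its generator $-\Delta$
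has $\cA$ as a core, and $\Delta f=\psi f$ for $f\in\cA$.
\end{proposition}

\begin{proof}
Fix $t$ and take $(H,e)$ from Proposition \ref{GNS}(ii). For $g\in\cA$, put
$Vg=g\,(e\circ r)\in C_c(G,r^*H)$. Then $\ip{Vg}{Vg}=g^**g$, so
$\|Vg\|=\|g\|$, and \eqref{adjoint} gives
\[
g^**(T_tf)*h=\ip{Vg}{f\cdot Vh},\qquad f,g,h\in\cA.
\]
By Proposition \ref{corr} for $H$, this has norm at most $\|g\|\|f\|\|h\|$.
Taking the supremum over $\|g\|,\|h\|\le1$, we get $\|T_tf\|\le\|f\|$, so $T_t$
extends to a contraction of $A$. Moreover
\[
\sum_{i,j}g_i^**T_t(f_i^**f_j)*g_j
=\Big\langle\sum_if_i\cdot Vg_i,\sum_jf_j\cdot Vg_j\Big\rangle\ge0
\]
for $f_i,g_i\in\cA$. By continuity the left side is positive for all
$f_i,g_i\in A$, which is complete positivity.

The semi-group law is clear. For $f\in\cA$, the quotient $(f-T_tf)/t$
approximates $\psi f$ as $t\to0$. This gives strong continuity, since the $T_t$
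are contractions, and it gives $\Delta f=\psi f$. Finally, $(1+\Delta)^{-1}$ is
bounded and $(1+\Delta)\cA=(1+\psi)\cA=\cA$ is dense, so $\cA$ is a core.
\end{proof}

\subsection{The Sauvageot pair}
The Dirichlet form of the semi-group is
\[
\cL(f,g)=\tfrac12\big[\Delta(f^*)*g+f^**\Delta(g)-\Delta(f^**g)\big],
\qquad f,g\in\cA .
\]
The pair constructed in \cite{sau} is characterized by the following properties
(see \cite[Theorem 4.4]{ren:der}). We assume neither its existence nor its
uniqueness.

\begin{definition}
A \emph{Sauvageot pair} for $(T_t)$ is an $(A,A)$-correspondence $\cE$ with a
derivation $d:\cA\to\cE$ such that $\ip{df}{dg}=\cL(f,g)$ for all $f,g\in\cA$,
and such that $d(\cA)\cdot A$ spans a dense subspace of $\cE$.
\end{definition}

\begin{theorem}[Renault]\label{main}
Let $G$ be a locally compact Hausdorff groupoid with Haar system, let $\psi$ be a
continuous CNT function on $G$, and let $(E,c)$ be its complexified GNS
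representation. Put $\partial f=ifc$. Then
\begin{enumerate}
\item $(C^*(G,r^*E),\partial)$ is a Sauvageot pair for the semi-group of
multiplication by $e^{-t\psi}$ on $C^*(G)$;
\item for every Sauvageot pair $(\cE,d)$ of this semi-group, there is a unitary
bimodule map $u:\cE\to C^*(G,r^*E)$ such that $u\circ d=\partial$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In view of Propositions \ref{corr} and \ref{range}, only the Dirichlet form
remains to be checked. As in \cite{ren:der}, this follows from \eqref{gram}:
\begin{align*}
\ip{\partial f}{\partial g}(\gamma)
&=\int_{\alpha\beta=\gamma}f^*(\alpha)g(\beta)\,(c(\alpha^{-1})|c(\beta))\\
&=\frac12\int_{\alpha\beta=\gamma}f^*(\alpha)g(\beta)
\big[\psi(\alpha)+\psi(\beta)-\psi(\gamma)\big]=\cL(f,g)(\gamma).
\end{align*}

(ii) This is the usual uniqueness argument. For $f,g\in\cA$ and $a,b\in A$,
\[
\ip{df\cdot a}{dg\cdot b}=a^*\cL(f,g)\,b=\ip{\partial f\cdot a}{\partial g\cdot b}.
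\]
Both families span dense subspaces, so $df\cdot a\mapsto\partial f\cdot a$
extends to a unitary $u$ of right Hilbert $A$-modules. Letting $a$ run through an
approximate unit of $A$ gives $u(df)=\partial f$. Finally, the identity
\[
f\cdot(dg\cdot a)=d(f*g)\cdot a-df\cdot(ga)
\]
holds also with $\partial$ in place of $d$. Hence $u$ commutes with the left
action of $\cA$, and by continuity with that of $A$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{ren:der}, the bracket
$\psi(\alpha)+\psi(\beta)-\psi(\gamma)$ is printed with the opposite sign. The
density argument there also uses the invariance of the span of the
$\partial f\cdot g$ under pointwise multiplication by $C_c(G)$, which in general
holds only up to approximation; the change of variables in Proposition
\ref{range} avoids this step. Neither point affects the statement of the theorem.
\end{remark}

\begin{thebibliography}{99}

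\bibitem{bcr} C. Berg, J. P. R. Christensen and P. Ressel, \emph{Harmonic
analysis on semigroups}, Graduate Texts in Math. 100, Springer, 1984.

\bibitem{bhm} A. Buss, R. Holkar and R. Meyer, \emph{A universal property for
groupoid C*-algebras. I}, arXiv:1612.04963.

\bibitem{bkms} A. Buss, B. Kwa\'sniewski, A. McKee and A. Skalski,
\emph{Fourier--Stieltjes category for twisted groupoid actions},
arXiv:2405.15653.

\bibitem{fd} J. M. G. Fell and R. S. Doran, \emph{Representations of
$*$-algebras, locally compact groups, and Banach $*$-algebraic bundles}, vol. 1,
Academic Press, 1988.

\bibitem{lan} E. C. Lance, \emph{Hilbert C*-modules}, London Math. Soc. Lecture
Note Ser. 210, Cambridge University Press, 1995.

\bibitem{leg} P.-Y. Le Gall, \emph{Th\'eorie de Kasparov \'equivariante et
groupo\"{\i}des}, thesis, Universit\'e Paris VII, 1994.

\bibitem{pat} A. L. T. Paterson, \emph{The Fourier algebra for locally compact
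groupoids}, Canad. J. Math. \textbf{56} (2004); arXiv:math/0310115.

\bibitem{rw} A. Ramsay and M. E. Walter, \emph{Fourier--Stieltjes algebras of
locally compact groupoids}, J. Funct. Anal. \textbf{148} (1997), 314--367.

\bibitem{ren:book} J. Renault, \emph{A groupoid approach to C*-algebras}, Lecture
Notes in Math. 793, Springer, 1980.

\bibitem{ren:rep} J. Renault, \emph{Repr\'esentation des produits crois\'es
d'alg\`ebres de groupo\"{\i}des}, J. Operator Theory \textbf{18} (1987), 67--97.

\bibitem{ren:der} J. Renault, \emph{Groupoid cocycles and derivations},
arXiv:1201.4599.

\bibitem{sau} J.-L. Sauvageot, \emph{Tangent bimodule and locality for
dissipative operators on C*-algebras}, Quantum probability and applications IV,
Lecture Notes in Math. 1396, Springer, 1989, 322--338.

\bibitem{thi} M. Thill, \emph{Introduction to normed $*$-algebras and their
representations}, 6th ed., arXiv:0807.4242.

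\bibitem{tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages
moyennables}, K-Theory \textbf{17} (1999), 215--264.

\end{thebibliography}

\end{document}
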